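\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{prob}[equation]{Problem}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\DM}[1]{\mathsf{D}(\operatorname{\mathsf{Mod}} #1)}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\fp}{\mathfrak{p}}

\title[Derived Equivalence and Residue Algebras]
{Derived Morita Equivalence and the Residue Division Algebras of a Ring}
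\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The residue algebras of a finite algebra $A$ over a field $k$ are the
endomorphism rings of its simple modules. We ask whether derived Morita
equivalent algebras have the same residue algebras. No assumption of
separability or finite global dimension is made.

We prove that they do when, apart from a cyclic extension of $k$, the
residue algebras of $A$ involve only one prime number. This covers
every $A$ when $k$ is separably closed, real closed, finite, or a
Laurent series field over an algebraically closed field. Over any
field, we show that the inseparable parts of the centers, taken over
the separable closure, are derived invariants, and so is the least
common multiple of the Schur indices.

The results hold at each central prime of an algebra finite over a
commutative noetherian ring. The case of several prime numbers is not
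settled.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $A$ be a finite algebra over a field $k$, with simple modules
$S_{1}, \ldots, S_{n}$. We call the division algebras
$\End_{A}(S_{i})$ the {\em residue algebras} of $A$. To know them, with
multiplicities, is to know $A / \rad A$ up to Morita equivalence. The
number $n$ is the rank of the Grothendieck group, so it is preserved by
derived Morita equivalence. But such an equivalence rarely takes simple
modules to simple modules, and it is not clear that the residue
algebras are preserved.

Yekutieli \cite[Theorem 2.3]{Ye} showed that a tilting complex over a
local algebra is a shift of an invertible bimodule, which settles the
case $n = 1$. Ringel \cite{Rn} showed that over a hereditary Artin
algebra, the members of a complete exceptional sequence have the same
endomorphism rings as the simple modules. The closest earlier work is
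that of Tabuada and Van den Bergh \cite{TV}. They study separable
algebras, with Grothendieck groups of bimodules as morphisms, and find
that the motive of a product of central simple algebras remembers the
$p$-primary parts of the Brauer classes, one prime at a time. See also
\cite{Go} for additive invariants of finite DG algebras. For separable
field extensions the relevant fact is Conlon's theorem \cite{Co}: if a
finite group has a normal $p$-subgroup with cyclic quotient, then its
$p$-adic permutation lattices determine the permutation actions.

We use the same Grothendieck groups, but allow the residue algebras to
be noncommutative and inseparable at once. Inseparability is hard to
avoid. In characteristic $p$ it occurs at nonmaximal primes of algebras
finite over their centers, even when the ground field is algebraically
closed.

In Section 1 we fix the setting. In Section 2 we attach to a tilting
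complex an invertible matrix whose entries are virtual bimodules over
the residue algebras (Theorem \ref{thm:corr}).

In Section 3 we count the invertible composition factors of these
bimodules. If all degrees are powers of $p$, this count is
multiplicative modulo $p$, and it yields the required bijection
(Theorem \ref{thm:primary}). The count is modelled on the Brauer
quotient of a permutation module, but it needs no Galois group. Section
4 draws conclusions over arbitrary fields.

The main result is Theorem \ref{thm:main}. It says that the residue
algebras of $A$ are derived invariants provided their indices are
powers of $p$, and their centers embed in a normal extension of $k$
which has $p$-power degree over a cyclic extension of $k$. Nothing is
assumed about the second algebra or about the tilting complex.

In Section 6 we obtain congruences for the action of the derived Picard
group on $\K_{0}(A)$. We also show where the method stops. We do not
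prove that the residue algebras are always derived invariants, and we
have no counterexample.

\section{Residue Algebras}

Throughout, $R$ is a commutative noetherian ring, and $A$ and $B$ are
$R$-algebras which are finitely generated as $R$-modules. Modules are
left modules, and $A^{\circ}$ is the opposite algebra.

\begin{dfn}
Let $R \to k$ be a homomorphism to a field. Then $\Res(A, k)$ is the
list of division $k$-algebras $\End(S)$, where $S$ runs over the
isomorphism classes of simple $(A \otimes_{R} k)$-modules. Two lists
{\em agree} if there is a bijection between them that matches each
member with a $k$-isomorphic one.
\end{dfn}

If $k$ is the residue field $k(\fp)$ of a prime $\fp \subset R$, the
list is indexed by the primes $\mathfrak{q} \subset A$ over $\fp$. The
Goldie quotient ring of $A / \mathfrak{q}$ is a matrix ring over the
opposite of the corresponding member.

\begin{dfn}
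A {\em one-sided tilting complex} is a perfect complex $T \in \DM{A}$
which generates the perfect complexes as a thick subcategory, and
satisfies $\Hom(T, T[q]) = 0$ for $q \neq 0$. We say that $A$ and $B$
are {\em derived Morita equivalent over $R$} if
$B \cong \End(T)^{\circ}$ as $R$-algebras for such a complex $T$.
\end{dfn}

By the theorem of Rickard \cite{Ri1}, in the form given by Keller
\cite{Ke}, there is then an $R$-linear triangulated equivalence
$\DM{A} \to \DM{B}$ taking $T$ to $B$. It preserves perfect complexes,
since these are the compact objects.

The next lemma is a special case of \cite[Theorem 2.1]{Ri2}.

\begin{lem} \label{lem:flat}
Suppose $A$ and $B$ are derived Morita equivalent over $R$, and
$R \to R'$ is a flat homomorphism of commutative noetherian rings. Then
$A \otimes_{R} R'$ and $B \otimes_{R} R'$ are derived Morita equivalent
over $R'$.
\end{lem}

\begin{proof}
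The thick subcategory generated by $T' := T \otimes_{R} R'$ contains
$A \otimes_{R} R'$. Since $T$ is perfect and $R'$ is flat,
$\Hom(T', T'[q]) \cong \Hom(T, T[q]) \otimes_{R} R'$.
\end{proof}

We shall use the following facts on a division algebra $D$ of finite
dimension over its center $Z$; see \cite[Section 4.5]{GS}. Its index
$\ind D$ divides the degree of every finite splitting field, and the
order of its Brauer class divides $\ind D$. An extension of $Z$ of
degree prime to $p$ does not change the $p$-part of the index, and is
injective on the $p$-primary part of the Brauer group.

\section{The Correspondence of a Tilting Complex}

Let $k$ be a field. Division algebras and bimodules in what follows are
finite dimensional over $k$, and $k$ acts centrally on them. For
division algebras $C$ and $D$ let $\K(C, D)$ be the Grothendieck group
of the abelian category of $C$-$D$-bimodules. This category need not be
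semisimple, but its Grothendieck group is free on the simple bimodules.
Since $- \otimes_{D} -$ is exact in both variables, there is an
associative product
\[ \K(C, D) \times \K(D, C') \to \K(C, C') . \]

\begin{dfn}
Two lists $(D_{1}, \ldots, D_{n})$ and $(D'_{1}, \ldots, D'_{m})$ of
division algebras {\em correspond} if there are mutually inverse
matrices $h = (h_{ij})$ and $h' = (h'_{ji})$ with
$h_{ij} \in \K(D_{i}, D'_{j})$ and $h'_{ji} \in \K(D'_{j}, D_{i})$.
\end{dfn}

\begin{thm} \label{thm:corr}
Suppose $A$ and $B$ are derived Morita equivalent over $R$. Then for
every homomorphism $R \to k$ to a field, the lists $\Res(A, k)$ and
$\Res(B, k)$ correspond.
\end{thm}

We begin with a reduction. Let $\fp$ be the kernel of $R \to k$. By
\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, a noetherian local ring has a
flat local noetherian extension whose residue field is any prescribed
extension of its own. Apply this to $R_{\fp}$ and complete. By Lemma
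\ref{lem:flat} we may assume, for the rest of the section, that $R$ is
a complete local ring with residue field $k$.

Now $A$ is semiperfect. Let $S_{1}, \ldots, S_{n}$ be its simple
modules and $P_{1}, \ldots, P_{n}$ their projective covers. The ring
$\End(P_{i})$ is local, with residue ring $D_{i} := \End(S_{i})$.

Let $X$ be a perfect complex such that $\End(X)$ is local, with residue
division algebra $D$. Let $Y$ be a complex whose total cohomology has
finite length, equipped with an $R$-algebra homomorphism
$C \to \End(Y)$ from a division $k$-algebra. Each $\Hom(X, Y[q])$ is a
$C$-$\End(X)$-bimodule of finite dimension over $k$, and almost all of
them vanish. By Nakayama's Lemma the radical of $\End(X)$ kills their
composition factors. So we can define
\[ \chi(X, Y) := \sum_{q} (-1)^{q} \, [\Hom(X, Y[q])] \in \K(C, D) . \]

\begin{lem} \label{lem:chi}
In $\K(C, D)$ one has
$\chi(X, Y) = \sum_{i} \chi(P_{i}, Y) \cdot \chi(X, S_{i})$.
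\end{lem}

\begin{proof}
An endomorphism of $Y$ extends uniquely to an endomorphism of the
truncation triangle
\[ \tau_{\leq q} Y \to Y \to \tau_{> q} Y \to (\tau_{\leq q} Y)[1] . \]
Hence $C$ acts on this triangle, and the long exact sequences obtained
from $\Hom(X, -)$ and $\Hom(P_{i}, -)$ are sequences of bimodules. Both
sides of the formula are therefore additive on the triangle, and both
change sign when $Y$ is shifted. So we may assume $Y$ is a module. Its
radical filtration is stable under $C$, so we may even assume $Y$ is
semisimple. Then composition gives isomorphisms of bimodules
\[ \bigoplus_{i} \Hom(S_{i}, Y) \otimes_{D_{i}} \Hom(X, S_{i}[q])
\cong \Hom(X, Y[q]) . \]
Finally $\Hom(S_{i}, Y) = \Hom(P_{i}, Y)$, and
$\Hom(P_{i}, Y[q]) = 0$ for $q \neq 0$.
\end{proof}

\begin{proof}[Proof of the theorem]
Identify $\DM{B}$ with $\DM{A}$. Let $S'_{j}$ be the simple
$B$-modules, $P'_{j}$ their projective covers, and
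$D'_{j} := \End(S'_{j})$. The object $A$ is perfect over $B$, so
$\bigoplus_{q} \Hom(A, S'_{j}[q])$ has finite length over $R$. Thus
$S'_{j}$ has total cohomology of finite length as a complex of
$A$-modules. Put
\[ h_{ij} := \chi(P'_{j}, S_{i}) , \qquad
h'_{ji} := \chi(P_{i}, S'_{j}) . \]
By Lemma \ref{lem:chi},
\[ \sum_{i} h'_{ji} \, h_{il} = \chi(P'_{l}, S'_{j})
= \delta_{jl} \, [D'_{j}] . \]
So $h' h = 1$. The same argument over $B$ gives $h h' = 1$.
\end{proof}

\section{Counting Modulo $p$}

Fix a prime number $p$.

\begin{dfn}
A division $k$-algebra is {\em $p$-primary} if its index is a power of
$p$, and its center embeds in a normal extension of $k$ whose degree is
a power of $p$. This extension may be inseparable.
\end{dfn}

For a $C$-$D$-bimodule $M$ let $l(M)$ be its dimension over $C$, and
$r(M)$ its dimension over $D$. Both are additive on exact sequences and
multiplicative on tensor products. If $r(M) = 1$, the choice of a basis
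element gives a $k$-algebra embedding $C \to D$. We call $M$
{\em invertible} if $l(M) = r(M) = 1$. In that case $C \cong D$.

\begin{lem} \label{lem:power}
If $C$ and $D$ are $p$-primary and $M$ is a simple $C$-$D$-bimodule,
then $l(M)$ and $r(M)$ are powers of $p$.
\end{lem}

\begin{proof}
Let $Z$ and $Z'$ be the centers. Embed each in a normal extension of
$p$-power degree, and let $N$ be the compositum of these extensions.
The group $\Aut_{k}(N)$ is a $p$-group, and $N / k$ can be inseparable
only in characteristic $p$. So $[N : k]$ is a power of $p$.

By Schur's Lemma, $Z \otimes_{k} Z'$ acts on $M$ through a field $L$.
Since $N$ is normal, $L$ embeds in $N$. Now $M$ is a simple module over
the central simple $L$-algebra
\[ (C \otimes_{Z} L) \otimes_{L} (D^{\circ} \otimes_{Z'} L) , \]
whose dimension over $k$ is a power of $p$. This algebra is a direct
sum of copies of $M$, so $\dim_{k} M$ is a power of $p$. Both $l(M)$
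and $r(M)$ divide $\dim_{k} M$.
\end{proof}

Define a homomorphism $\epsilon : \K(C, D) \to \Fp$ by sending a simple
bimodule to $1$ if it is invertible, and to $0$ otherwise.

\begin{prop} \label{prop:mult}
Suppose $C$, $D$ and $C'$ are $p$-primary. Then
$\epsilon(x y) = \epsilon(x) \epsilon(y)$ for all $x \in \K(C, D)$ and
$y \in \K(D, C')$.
\end{prop}

\begin{proof}
We may take $x = [M]$ and $y = [M']$ with $M$ and $M'$ simple. If
$\dim_{k} C \neq \dim_{k} C'$ there are no invertible
$C$-$C'$-bimodules, and both sides vanish.

Suppose $\dim_{k} C = \dim_{k} C'$. Then $l = r$ on $\K(C, C')$, so by
Lemma \ref{lem:power} the function $\epsilon$ on this group is the
reduction of $l$ modulo $p$. Therefore
\[ \epsilon(x y) \equiv l(M) \, l(M') \pmod{p} . \]
By the same lemma this is $1$ if $l(M) = l(M') = 1$, and $0$ otherwise.
In the second case $\epsilon(x) \epsilon(y) = 0$ too. In the first case
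\[ \dim_{k} C = \dim_{k} M \geq \dim_{k} D = \dim_{k} M'
\geq \dim_{k} C' . \]
Equality must hold throughout, so $M$ and $M'$ are both invertible.
\end{proof}

\begin{thm} \label{thm:primary}
If two lists of $p$-primary division algebras correspond, then they
agree.
\end{thm}

\begin{proof}
By Proposition \ref{prop:mult}, $\epsilon(h)$ and $\epsilon(h')$ are
mutually inverse matrices over $\Fp$. So they are square, and
$\det \epsilon(h) \neq 0$. Expanding the determinant, we find a
permutation $\sigma$ with $\epsilon(h_{i, \sigma(i)}) \neq 0$ for all
$i$. Hence there is an invertible $D_{i}$-$D'_{\sigma(i)}$-bimodule.
\end{proof}

\section{Invariants over an Arbitrary Field}

In this section and the next, $A$ and $B$ are derived Morita equivalent
over $R$, and $R \to k$ is a homomorphism to a field. We write
$\Res(A, k) = (D_{i})$ and $\Res(B, k) = (D'_{j})$, with centers
$Z_{i}$ and $Z'_{j}$.

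Let $F$ be an extension of $k$. The radical of $A \otimes_{R} k$ is
nilpotent, so $\Res(A, F)$ consists of the division algebras Brauer
equivalent to the algebras $D_{i} \otimes_{Z_{i}} L$, where $L$ runs
over the residue fields of $Z_{i} \otimes_{k} F$.

A field is {\em $p$-special} if all its finite extensions have
$p$-power degree. Every division algebra over such a field is
$p$-primary. So Theorems \ref{thm:corr} and \ref{thm:primary} give:

\begin{cor} \label{cor:special}
If $F$ is a $p$-special extension of $k$, then $\Res(A, F)$ and
$\Res(B, F)$ agree.
\end{cor}

Let $k^{\mathrm{s}}$ be a separable closure of $k$. A
{\em $p$-closure} of $k$ is obtained by taking the fixed field in
$k^{\mathrm{s}}$ of a Sylow pro-$p$ subgroup of the absolute Galois
group, and then, unless the characteristic is $p$, its perfect closure.
It is $p$-special, and its finite subextensions have degree prime to
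$p$.

We also need to extend scalars in a correspondence. Let $F / k$ be a
finite Galois extension with group $G$. The algebras
$\prod_{i} D_{i} \otimes_{k} F$ and $\prod_{j} D'_{j} \otimes_{k} F$
are semisimple, because $F / k$ is separable. Let $I$ and $I'$ be their
sets of simple factors. The group $G$ acts on $I$ and $I'$, and the
orbits are indexed by the $D_{i}$ and the $D'_{j}$ respectively. The
functor $- \otimes_{k} F$ is exact and respects tensor products. It
takes $h$ and $h'$ to mutually inverse classes $h_{F}$ and $h'_{F}$ of
bimodules over these two semisimple algebras, and these classes are
invariant under $G$.

\begin{prop} \label{prop:general}
The following are the same for $A$ and for $B$.
\begin{enumerate}
\item The list $\Res(A, k^{\mathrm{s}})$ of purely inseparable
extensions of $k^{\mathrm{s}}$. In particular, the $Z_{i}$ are all
separable over $k$ if and only if the $Z'_{j}$ are.
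\item The least common multiple of the indices $\ind D_{i}$. In
particular, the $D_{i}$ are all commutative if and only if the $D'_{j}$
are.
\item The smallest Galois extension of $k$ in $k^{\mathrm{s}}$ into
which the maximal separable subextensions of all the $Z_{i}$ embed.
\end{enumerate}
\end{prop}

\begin{proof}
1. The field $k^{\mathrm{s}}$ is $p$-special, where $p$ is the
characteristic, or any prime if the characteristic is $0$. Apply
Corollary \ref{cor:special}.

\medskip \noindent
2. Let $F$ be a $p$-closure of $k$. By Corollary \ref{cor:special} it
is enough to show that the $p$-part of the least common multiple is the
largest index occurring in $\Res(A, F)$. For a residue field $L$ of
$Z_{i} \otimes_{k} F$, the index of $D_{i} \otimes_{Z_{i}} L$ is a
power of $p$ dividing $\ind D_{i}$. On the other hand, by the Sylow
theorems for profinite groups, a $p$-closure of $Z_{i}$ contains a
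conjugate of $F$. The compositum $L$ of $Z_{i}$ with this conjugate is
a residue field of $Z_{i} \otimes_{k} F$, and it is a union of
extensions of $Z_{i}$ of degree prime to $p$. For this $L$ the index of
$D_{i} \otimes_{Z_{i}} L$ is the whole $p$-part of $\ind D_{i}$.

\medskip \noindent
3. Take a finite Galois extension $F / k$ containing the two fields in
question. They are the fixed fields of the kernels of the actions of
$G$ on $I$ and on $I'$. The Grothendieck groups of the two semisimple
algebras are the permutation modules $\mathbb{Z}[I]$ and
$\mathbb{Z}[I']$, and multiplication by $h_{F}$ is a $G$-isomorphism
between them. So the kernels coincide.
\end{proof}

\section{The Main Theorem}

\begin{thm} \label{thm:main}
Let $A$ and $B$ be derived Morita equivalent over $R$, and let
$R \to k$ be a homomorphism to a field. Suppose there are a prime $p$
and fields $k \subset F \subset N$ such that\textup{:}
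\begin{enumerate}
\item[(i)] $N / k$ is finite and normal, $F / k$ is cyclic Galois, and
$[N : F]$ is a power of $p$.
\item[(ii)] Every member of $\Res(A, k)$ has $p$-power index, and its
center embeds in $N$ over $k$.
\end{enumerate}
Then $\Res(A, k)$ and $\Res(B, k)$ agree.
\end{thm}

Replacing $F$ by a subfield, we may assume that
$G := \operatorname{Gal}(F / k)$ has order prime to $p$. Suppose $D$,
with center $Z$, satisfies the conditions in (ii). Then
$D \otimes_{k} F$ is the product of the algebras $D \otimes_{Z} L$,
where $L$ runs over the factors of $Z \otimes_{k} F$. The stabilizer
$H \subset G$ of a factor $L$ acts faithfully on it, with fixed field
$Z$. Thus $[L : Z] = |H|$ is prime to $p$, and $D \otimes_{Z} L$ is a
division algebra. It is $p$-primary over $F$, since $L$ embeds in $N$
over $F$.

\begin{lem} \label{lem:descent}
Let $D$ and $D'$ satisfy the conditions in \textup{(ii)}. Suppose a
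factor of $D \otimes_{k} F$ and a factor of $D' \otimes_{k} F$ are
isomorphic over $F$, and have the same stabilizer $H \subset G$. Then
$D \cong D'$ over $k$.
\end{lem}

\begin{proof}
Identify the two factors with one algebra $\Delta$, with center $L$.
Let $\Gamma$ be the group of $k$-automorphisms of $L$ which fix the
Brauer class of $\Delta$ and restrict on $F$ to an element of $H$. The
two actions of $H$ on $\Delta$ give subgroups
$H_{1}, H_{2} \subset \Gamma$, each mapping isomorphically onto $H$.
Their fixed fields are the centers $Z$ of $D$ and $Z'$ of $D'$.

The kernel of $\Gamma \to H$ lies in $\Aut_{F}(L)$, whose order divides
$[L : F]$. So this kernel is a $p$-group. By the Schur--Zassenhaus
Theorem there is $\alpha \in \Gamma$ with
$\alpha H_{1} \alpha^{-1} = H_{2}$. Then $\alpha$ restricts to a
$k$-isomorphism $Z \to Z'$. The classes $\alpha_{*}[D]$ and $[D']$ in
the Brauer group of $Z'$ are $p$-primary, and both restrict to
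$[\Delta]$ over $L$. Since $[L : Z']$ is prime to $p$, they are equal.
\end{proof}

\begin{proof}[Proof of the theorem]
First we arrange that (ii) holds for $B$ as well. By Proposition
\ref{prop:general}(2) the indices of the $D'_{j}$ are powers of $p$. By
part 3 of that proposition the maximal separable subextensions of the
$Z'_{j}$ embed in $N$. If some $Z'_{j}$ is inseparable then so is some
$Z_{i}$, by part 1. In that case $N / F$ is inseparable and the
characteristic is $p$. Adjoining to $N$ all conjugates of the $Z'_{j}$
is a purely inseparable extension, so it preserves (i).

Now the sets $I$ and $I'$ of Section 4 consist of $p$-primary division
algebras over $F$. By Proposition \ref{prop:mult} the matrix
$\epsilon(h_{F})$ is an isomorphism $\Fp[I'] \to \Fp[I]$. It is
$G$-equivariant, because twisting by an element of $G$ preserves
invertibility of bimodules. An entry of this matrix vanishes unless the
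two factors indexing it are isomorphic over $F$.

The group $G$ acts by twisting on the isomorphism classes of division
$F$-algebras. For such a class $\Delta$, let $G_{\Delta}$ be its
stabilizer, and let $I_{\Delta} \subset I$ and
$I'_{\Delta} \subset I'$ be the sets of factors in the class. By the
previous paragraph
\[ \Fp[I_{\Delta}] \cong \Fp[I'_{\Delta}] \]
as $G_{\Delta}$-modules. Taking invariants, we see that every subgroup
$H \subset G_{\Delta}$ has equally many orbits on $I_{\Delta}$ and on
$I'_{\Delta}$. The number of orbits is the average number of fixed
points of the elements of $H$. Since $H$ is cyclic, induction on $|H|$
shows that $H$ has equally many fixed points on the two sets. By
Burnside's theorem on marks, $I_{\Delta} \cong I'_{\Delta}$ as
$G_{\Delta}$-sets.

Choose such a bijection for one class $\Delta$ in each $G$-orbit, and
translate it by $G$. This gives a $G$-equivariant bijection $I \to I'$
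which preserves isomorphism classes over $F$. It induces a bijection of
orbits, that is, a bijection between the $D_{i}$ and the $D'_{j}$.
Matched algebras are isomorphic by Lemma \ref{lem:descent}.
\end{proof}

\begin{cor} \label{cor:fields}
Let $k$ be a separably closed field, a real closed field, a finite
field, or $K((t))$ with $K$ algebraically closed. If two finite
$k$-algebras $A$ and $B$ are derived Morita equivalent over $k$, then
$A / \rad A$ and $B / \rad B$ are Morita equivalent.
\end{cor}

\begin{proof}
The first two kinds of fields are $p$-special. Finite extensions of
the other two kinds have trivial Brauer group. Their finite Galois
groups are cyclic, except for $K((t))$ in characteristic $p > 0$, where
they have a normal $p$-subgroup with cyclic quotient. See
\cite[Chapters IV and X]{Se}. So the theorem applies, with $N$ any
finite normal extension containing the centers.
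\end{proof}

\begin{cor}
Let $A$ and $B$ be derived Morita equivalent over $R$. Assume that for
each $\fp \in \Spec R$ the hypothesis of Theorem
\textup{\ref{thm:main}} holds for $k = k(\fp)$, with a prime $p$ that
may depend on $\fp$. Then there is a bijection of sets
$\Spec A \to \Spec B$, over $\Spec R$, such that matched prime factor
rings have Morita equivalent Goldie quotient rings.
\end{cor}

\begin{proof}
Apply the theorem to each fiber.
\end{proof}

The assumption is automatic if $R = K[[t]]$ with $K$ algebraically
closed. It also holds in characteristic $p$ whenever the Goldie
quotient rings of the prime factors of $A$ have $p$-power index, and
centers purely inseparable over the residue fields of $R$.

\section{The Derived Picard Group and the Case of Two Primes}

Let $A$ be a finite $k$-algebra. Recall from \cite[Section 3]{Ye} the
derived Picard group $\operatorname{DPic}(A)$, and its representation
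$\chi_{0}$ on the Grothendieck group $\K_{0}(A)$ of finitely generated
modules. The residue algebras constrain this representation.

\begin{prop}
Suppose the residue algebras $D_{i} = \End(S_{i})$ are $p$-primary. For
$T \in \operatorname{DPic}(A)$ write
$\chi_{0}(T)[S_{j}] = \sum_{i} c_{ij} [S_{i}]$. Then $p$ divides
$c_{ij}$ unless $D_{j}$ embeds in $D_{i}$ as a $k$-algebra. In
particular, if the $D_{i}$ are pairwise nonisomorphic, the image of
$\chi_{0}$ modulo $p$ is triangular for a suitable ordering of the
$S_{i}$.
\end{prop}

\begin{proof}
Put $Y := T \otimes^{\mathrm{L}}_{A} S_{j}$, on which $D_{j}$ acts. The
multiplicity of $S_{i}$ in a module $M$ is the dimension of
$\Hom(P_{i}, M)$ over $D_{i}$. Hence $c_{ij} = r(\chi(P_{i}, Y))$, with
$\chi(P_{i}, Y) \in \K(D_{j}, D_{i})$. If $D_{j}$ does not embed in
$D_{i}$, no simple bimodule has $r = 1$, and Lemma \ref{lem:power}
shows that $p$ divides $c_{ij}$. For the last assertion, order the
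$D_{i}$ by dimension.
\end{proof}

The following example, a case of the results of \cite{TV}, shows that
Theorem \ref{thm:corr} alone cannot remove the hypothesis of Theorem
\ref{thm:main}.

\begin{exa} \label{exa:two}
Let $C$ and $D$ be central division $k$-algebras. The function
\[ [M] \mapsto \frac{\dim_{k} M}{\ind C \cdot \ind D} \]
respects products, and identifies $\K(C, D)$ with the subgroup of
$\mathbb{Z}$ generated by the index of $C \otimes_{k} D^{\circ}$.
Suppose $C$ has index $2$ and $D$ has index $3$, as can happen for
$k = \mathbb{Q}$. Consider the lists $(k, \, C \otimes_{k} D)$ and
$(C, D)$. A matrix of virtual bimodules between them, in either
direction, is an integer matrix with even diagonal entries and with
off-diagonal entries divisible by $3$. The matrices
\[ h = \begin{bmatrix} 2 & 3 \\ 3 & 4 \end{bmatrix} , \qquad
h' = \begin{bmatrix} -4 & 3 \\ 3 & -2 \end{bmatrix} \]
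have this form and are mutually inverse. So the two lists correspond,
but they do not agree.
\end{exa}

\begin{prob}
Are there derived Morita equivalent finite $k$-algebras whose residue
algebras are the two lists of Example \ref{exa:two}, possibly after
adding the same division algebras to both? More generally, which
correspondences come from tilting complexes?
\end{prob}

\end{document}
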